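# Soliton resolution for small solutions of the nonlinear Dirac equation with Kramers-degenerate bound states

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the three-dimensional nonlinear Dirac equation with a potential that has finitely many eigenvalues, all simple or all Kramers doublets. Under a Fermi golden rule we prove that every small $H^s$ solution is global and resolves into one modulated standing wave and free radiation. Here $s>1$ for cubic nonlinearities and $s>3/2$ in general. In the resonant two-level case studied by Boussaïd, we also construct the center-stable manifold on a larger scale. When the second harmonic does not radiate, we determine the generic limit and its amplitude.

## 1. Introduction

We study
$$i\partial_t\psi=H\psi+N(\psi),\qquad H=D_m+V,\qquad N=\nabla F,\tag{1.1}$$
where $\psi:\mathbb R\times\mathbb R^3\to\mathbb C^4$, $D_m=-i\alpha\cdot\nabla+m\beta$ and $m>0$. The antiunitary map $K(u_1,u_2)=(\sigma_2\bar u_1,\sigma_2\bar u_2)$ commutes with $D_m$ and satisfies $K^2=-1$. If it commutes with $V$, as it does for every electrostatic potential, all eigenvalues of $H$ have even multiplicity. This is Kramers degeneracy.

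### 1.1. Known results

Boussaïd [B2] treats two Kramers doublets $\lambda_0<\lambda_1$ with $2\lambda_0-\lambda_1<-m$, under a Fermi golden rule. Near a standing wave of amplitude $\rho$ on the lower branch, he constructs center and center-stable manifolds of radius $O(\rho^2)$ in $H^s$, $s>2$. He proves stabilization on them, and scattering for localized data. Solutions off these manifolds are shown to leave a neighborhood, and their fate is not determined.

Boussaïd and Cuccagna [BC] prove asymptotic stability near a linearly stable standing wave in $H^k$, $k\ge4$, under spectral and symmetry assumptions.

The strongest result I know for all small data is that of Cuccagna and Tarulli [CT]. For Soler nonlinearities, they prove resolution into one standing wave and radiation in $H^4$. They assume simple eigenvalues, arithmetic nonresonance conditions and a Fermi golden rule. Simplicity excludes the setting of [B2] and every electrostatic potential. They leave open which standing waves are stable. The corresponding Schrödinger theorems of Cuccagna and Maeda [CM1, CM2] also assume simple, nonresonant eigenvalues.

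For $V=0$, small data scatter for the cubic Soler model at the scaling-critical regularity $s=1$ [BH].

### 1.2. Hypotheses

**(H1)** $V$ is smooth and Hermitian, and $|\partial^\gamma V(x)|\le C_\gamma\langle x\rangle^{-\varrho-|\gamma|}$ for some $\varrho>5$. The points $\pm m$ are neither eigenvalues nor resonances. The eigenvalues of $H$ are $-m<\lambda_0<\dots<\lambda_n<m$.

**(H2)** $F\in C^\infty(\mathbb C^4,\mathbb R)$, $F(u)=O(|u|^4)$ at $0$, and $F(e^{i\theta}u)=F(u)$. Either $F$ is a quartic form and $s>1$, or $s>3/2$.

**(H3)** One of the following holds:

- all eigenvalues are simple; or
- $V$ commutes with $K$, all eigenvalues are double, and $F((a+bK)u)=F(u)$ whenever $|a|^2+|b|^2=1$.

The last invariance holds for every function of $\langle u,\beta u\rangle$ and $|u|^2$. In [B2] only invariance under $K$ and phases is listed, but the formula for the standing waves in [B2, Proposition 1.1] uses this full invariance.

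Let $E_j=\ker(H-\lambda_j)$, with orthogonal projection $P_j$. Put $E=\bigoplus E_j$, $P_d=\sum P_j$ and $P_c=1-P_d$. We write $z=\sum z_j\in E$ and $|z|=\|z\|_2$. Lemma 2.2 gives standing waves
$$e^{-it\omega_j(\zeta)}Q_j(\zeta),\qquad Q_j(\zeta)=\zeta+O(|\zeta|^3),\qquad \zeta\in E_j\text{ small}.$$

We now define the Fermi golden rule. A map $f$ on a ball in $E$ has *weight* $k\in\mathbb Z^{n+1}$ if
$$f\Big(\sum e^{i\theta_j}z_j\Big)=e^{ik\cdot\theta}f(z).$$
All weights below satisfy $\sum k_j=1$. The *frequency* of $k$ is $k\cdot\lambda$. Put
$$|k|=\sum|k_j|,\qquad z^{[k]}=\prod|z_j|^{|k_j|},\qquad \mathcal R=\{k:|k\cdot\lambda|\ge m\}.$$
Let $\mathcal R_0$ consist of the $k\in\mathcal R$ for which $(|k_0|,\dots,|k_n|)$ is minimal in the componentwise order. It is finite by Dickson's lemma. Set
$$\mu(z)^2=\sum_{k\in\mathcal R_0}(z^{[k]})^2.$$

Let $\Pi_\nu$ be the projection onto $\ker(H-\nu)$. On $L^2$-valued maps $f$ of weight $k$ and frequency $\nu$, define
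$$(\mathsf Af,\mathsf Bf,\mathsf Cf)=\begin{cases}\big((\nu-H)^{-1}(1-\Pi_\nu)f,\ \Pi_\nu f,\ 0\big),&|\nu|<m,\\ (0,0,f),&|\nu|\ge m,\end{cases}$$
and extend these operators additively. With $D$ denoting the real derivative, let
$$\mathcal T(h)=N(z+\mathsf Ah)-iD(\mathsf Ah)[-i\mathsf Bh].$$
Consider gauge-equivariant formal power series $h=O(|z|^2)$. The terms of degree $d$ in $\mathcal T(h)$ depend only on terms of degree less than $d$ in $h$. Hence $\mathcal T$ has a unique formal fixed point $\hat h$, which starts at degree three.

For $k\in\mathcal R_0$, let $G_k$ be the part of $\hat h$ of weight $k$ and degree $|k|$. When $|k|=3$, this is just the weight-$k$ part of the cubic term of $N(z)$. Put
$$G=\sum_{k\in\mathcal R_0}G_k,\qquad G^\nu=\sum_{k\in\mathcal R_0,\ k\cdot\lambda=\nu}G_k,$$
$$\Gamma_\tau(u)=\int_{\mathbb R}e^{it\tau}\langle u,e^{-itH}P_cu\rangle\,dt=2\pi\langle u,\delta(H-\tau)P_cu\rangle\ge0 .$$

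**(FGR)** There is $c_0>0$ such that $\Gamma(z):=\sum_\nu\Gamma_\nu(G^\nu(z))\ge c_0\,\mu(z)^2$ for all small $z$.

If the frequencies in $\mathcal R_0$ are distinct, it suffices that $\Gamma_{k\cdot\lambda}(G_k(z))>0$ for each $k\in\mathcal R_0$ whenever all $|z_j|=1$. For simple nonresonant eigenvalues, this is the Dirac version of the condition in [CM1].

### 1.3. Results

**Theorem 1.** Assume (H1)–(H3) and (FGR). There are $\epsilon_0,C>0$ such that, if $\epsilon=\|\psi(0)\|_{H^s}<\epsilon_0$, the solution of (1.1) is global and $\sup_t\|\psi(t)\|_{H^s}\le C\epsilon$. Moreover, there are an index $j$, a $C^1$ curve $\zeta(t)\in E_j$, a number $\rho\ge0$ and $\psi_+\in H^s$ such that
$$\|\psi(t)-Q_j(\zeta(t))-e^{-itD_m}\psi_+\|_{H^s}\to0,\qquad|\zeta(t)|\to\rho\qquad(t\to+\infty).\tag{1.2}$$
The analogous statement holds as $t\to-\infty$.

The proof uses coordinates
$$\psi=\Phi(z)+\eta,\qquad z\in E,\quad \eta\in P_cH^s,$$
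where $\Phi(z)=z+O(|z|^3)$ extends all the maps $Q_j$.

Now take the setting of [B2]: $n=1$ and $\nu_*:=2\lambda_0-\lambda_1<-m$. Write $G_*=G_{(2,-1)}$. In place of (FGR), assume only
$$\Gamma_{\nu_*}(G_*(z))>0\qquad\text{whenever }z_0\ne0\text{ and }z_1\ne0.\tag{1.3}$$
This is the golden rule of [B2], written for the leading part of $d^2F(z_0)z_1$ that oscillates at frequency $\nu_*$. For the cubic Soler model, $G_*=\langle z_1,\beta z_0\rangle_{\mathbb C^4}\,\beta z_0$.

We distinguish *Case A*, $2\lambda_1-\lambda_0<m$, from *Case B*, $2\lambda_1-\lambda_0\ge m$. In Case B, a small solution is called *confined* on an interval if $|z_1|<\kappa|z_0|$ there, where $\kappa>0$ is a small constant independent of the solution. In Case A, every small solution is called confined.

Let $\mathcal W$ be the set of data with $\|\psi(0)\|_{H^s}<\epsilon_0$ whose solution is confined on $[0,\infty)$ and satisfies (1.2) with $j=0$ and $\rho>0$.

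**Theorem 2.** Assume (H1)–(H3), $n=1$, $\nu_*<-m$ and (1.3). For suitable $\kappa,\epsilon_0,c,C>0$, the following hold for data of size $\epsilon<\epsilon_0$.

**(a)** A solution that is confined on its forward lifespan is forward global and satisfies (1.2). For data in $\mathcal W$,
$$\psi(t)=e^{-i\int_0^t\omega_0(U(t'))dt'}Q_0(U(t))+\chi(t),$$
where $\dot U\in L^1\cap L^\infty(\mathbb R_+)$, both $\|\chi(t)\|_\infty$ and $\|\langle x\rangle^{-2}\chi(t)\|_{H^s}$ lie in $L^2(\mathbb R_+)$, and $\chi(t)-e^{-itD_m}\psi_+\to0$ in $H^s$.

**(b)** $\mathcal W$ is a Lipschitz submanifold of $H^s$ of codimension $\dim_{\mathbb R}E_1$, which is $4$ for doublets. If $\zeta\in E_0$, $\eta\in P_cH^s$, $0<|\zeta|\le c\epsilon_0$ and $\|\eta\|_{H^s}\le c|\zeta|$, then there is $w\in E_1$ with
$$|w|\le C\|\eta\|_{H^s},\qquad \Phi(\zeta+w)+\eta\in\mathcal W.$$

**(c)** In Case A every small solution satisfies (1.2), and
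$$(1+j)\rho^2=\|P_0\psi(0)\|_2^2+2\|P_1\psi(0)\|_2^2+O(\epsilon^4).$$
The data with $j=1$ and $\rho>0$ form an open set. The upper branch is stable:
$$\sup_{t\ge0}\Big(|z_0(t)|+\|\eta(t)\|_{H^s}+\big||z_1(t)|-|z_1(0)|\big|\Big)\le C\big(|z_0(0)|+\|\eta(0)\|_{H^s}\big).$$

Thus in Case A, an open dense set of perturbations of a lower standing wave converges to the upper branch, radiating half of the charge to leading order.

**What is new.** Compared with [B2], Theorem 1 covers a full neighborhood of zero and any number of doublets. It lowers the regularity and gives scattering without localization of the data. Theorem 2 extends the center-stable manifold from radius $O(\rho^2)$ to radius $c\rho$, and in Case A it determines what happens off that manifold. Compared with [CT], we allow Kramers degeneracy, relations such as $2\lambda_1=\lambda_0+\lambda_2$, and nonlinearities not of Soler type. For cubic nonlinearities, $H^4$ is replaced by the whole subcritical range $s>1$.

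**Method.** The map $\Phi$ is a refined profile in the sense of Cuccagna and Maeda [CM1], who also use the minimal set $\mathcal R_0$. Their construction needs simple eigenvalues, so we instead glue jets along the eigenspaces. As in [CT], the charge replaces the indefinite energy. Here it enters through a lower bound for the emitted radiation (Lemma 4.1). As in [CM2], no Darboux coordinates are needed.

## 2. Preliminaries

The product $\langle u,v\rangle$ is linear in $v$, and $(u,v)=\operatorname{Re}\langle u,v\rangle$. Put $\|u\|_{H^s_\sigma}=\|\langle x\rangle^\sigma u\|_{H^s}$ and $Y=H^{s+2}_4$. On a time interval, define
$$W=L^2_t(L^\infty\cap H^s_{-2}),\qquad S=L^\infty_tH^s\cap W,\qquad Z=L^1_tH^s+L^2_tH^s_2 .$$

### 2.1. Linear estimates

The group $e^{-itH}$ is uniformly bounded on $H^s$. We quote three results, valid under (H1) and for $V=0$.

**(L1)** [B2, Theorem 1.1] The following maps are bounded:

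- $u\mapsto e^{-itH}P_cu$, from $H^s$ to $L^2_tH^s_{-2}$;
- $f\mapsto\int e^{itH}P_cf(t)\,dt$, from $L^2_tH^s_2$ to $H^s$;
- $f\mapsto\int_{t'<t}e^{-i(t-t')H}P_cf(t')\,dt'$, from $L^2_tH^s_2$ to $L^2_tH^s_{-2}$.

**(L2)** [B1, Theorem 1.1] $\|e^{-itH}P_c\|_{L^2_4\to L^2_{-4}}\lesssim\langle t\rangle^{-3/2}$. In particular, the forms $\Gamma_\tau$ on $Y$ are uniformly bounded and continuous in $\tau$.

**(L3)** [B1, Theorem 1.2, and Bernstein's inequality] For the inhomogeneous Littlewood–Paley projections $\Delta_\Lambda$, $\Lambda=1,2,4,\dots$,
$$\|e^{-itD_m}\Delta_\Lambda\|_{L^1\to L^\infty}\lesssim\min(\Lambda^3,\ \Lambda^2|t|^{-1},\ \Lambda^3|t|^{-3/2}).$$

**Lemma 2.1.** Let $s>1$, $u(0)\in P_cH^s$ and $i\dot u=Hu+P_cf$ on $[0,T)$. Then, uniformly in $T$,
$$\|u\|_S\lesssim\|u(0)\|_{H^s}+\|f\|_Z.$$
If $T=\infty$ and $f\in Z$, then $e^{itD_m}u(t)$ converges in $H^s$.

*Proof.* The bounds in $L^\infty H^s$ and $L^2H^s_{-2}$ follow from (L1) and Minkowski's inequality. Hence $Vu+P_cf$ is bounded in $Z$. As in [RS], we regard it as the source in the free equation. Convergence of $e^{itD_m}u(t)$ follows from (L1) for $D_m$. It remains to prove the $L^2L^\infty$ bound when $V=0$.

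By (L3), the $TT^*$ argument and Young's inequality,
$$\|e^{-itD_m}\Delta_\Lambda g\|_{L^pL^\infty}\lesssim\begin{cases}\Lambda^{3/2-1/p}\|g\|_2,&p>2,\\ \Lambda\sqrt{\log2\Lambda}\,\|g\|_2,&p=2.\end{cases}\tag{2.1}$$
This handles the initial datum and sources in $L^1H^s$.

Let $f\in L^2H^s_2$, extended by zero. Fix $\Lambda$ and divide time into consecutive intervals $I_l$ of length $\Lambda^6$. For $t\in I_l$, split the Duhamel integral of $\Delta_\Lambda f$ into the part from $I_{l-1}\cup I_l$ and the part from earlier times.

We have $\|\Delta_\Lambda f\|_{L^1_x}\lesssim\Lambda^{-s}\|f\|_{H^s_2}$ and $\int_{\Lambda^6}^\infty\Lambda^3t^{-3/2}dt=2$. So the earlier part has $L^2L^\infty$ norm at most $C\Lambda^{-s}\|f\|_{L^2H^s_2}$.

For the recent part, take $p>2$. By (L1), (2.1) and the Christ–Kiselev lemma [CK], its $L^p(I_l;L^\infty)$ norm is at most
$$C\Lambda^{3/2-1/p-s}\|f\|_{L^2(I_{l-1}\cup I_l;H^s_2)}.$$
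Apply Hölder's inequality on $I_l$ and sum the squares over $l$. The resulting constant is $C\Lambda^{1-s+7(1/2-1/p)}$, which is summable in $\Lambda$ for $p$ close to $2$. ∎

### 2.2. The nonlinearity

By Taylor's formula, the real components of $N(\phi+\eta)-N(\phi)$ are finite sums of terms of three types:
$$c\,\phi\phi\eta,\qquad c\,\phi\eta\eta,\qquad c\,\eta\eta\eta.$$
Here $c$ is a smooth function of $(\phi(x),\eta(x))$. After subtracting $DN(\phi)\eta$, only the last two types are needed.

For quartic $F$, the coefficients $c$ are constants. For $s>3/2$, they are multipliers on $H^s$ and $H^s_2$, bounded and Lipschitz in $(\phi,\eta)$ on bounded subsets of $H^s$. The product estimate
$$\|uv\|_{H^s}\lesssim\|u\|_\infty\|v\|_{H^s}+\|u\|_{H^s}\|v\|_\infty$$
and the multiplier properties of $Y$ give
$$\begin{gathered}\|\phi\phi\eta\|_{H^s_2}\lesssim\|\phi\|_Y^2\|\eta\|_{H^s_{-2}},\qquad \|\phi\eta\eta\|_{H^s_2}\lesssim\|\phi\|_Y\|\eta\|_{H^s}\|\eta\|_\infty,\\ \|\eta\eta\eta\|_{H^s}\lesssim\|\eta\|_{H^s}\|\eta\|_\infty^2 .\end{gathered}\tag{2.2}$$

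The standard contraction argument in $C_tH^s\cap L^p_tL^\infty$, using (2.1) with $p>2$ close to $2$, gives local well-posedness; compare [EV]. Solutions are unique in $C_tH^s\cap L^2_{t,\rm loc}L^\infty$ and continue while their $H^s$ norm stays bounded. On compact time intervals they depend smoothly on the data, and the dependence is Lipschitz among uniformly bounded solutions. They lie in $C^1_tL^2$ and conserve
$$\|\psi\|_2^2\qquad\text{and}\qquad\mathcal E(\psi)=(H\psi,\psi)+2\int F(\psi).$$

### 2.3. Standing waves

If $|\nu|<m$, $u\in H^1$ and $(H-\nu)u=f$, then $u=(D_m-\nu)^{-1}(f-Vu)$. Iterating this identity shows that $E\subset Y$ and that $(\nu-H)^{-1}(1-\Pi_\nu)$ maps $Y$ boundedly into $H^{s+3}_4$.

**Lemma 2.2.** Near $0\in E_j$ there are smooth maps $Q_j$, with values in $Y$, and $\omega_j$, with real values, such that
$$HQ_j+N(Q_j)=\omega_jQ_j,\qquad P_jQ_j(\zeta)=\zeta,\qquad Q_j(\zeta)=\zeta+O(|\zeta|^3),\qquad\omega_j(0)=\lambda_j .$$
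Also $Q_j(e^{i\theta}\zeta)=e^{i\theta}Q_j(\zeta)$. The quantities $\omega_j$, $\|Q_j\|_2^2$ and $\mathcal E(Q_j)$ are smooth functions of $|\zeta|^2$.

*Proof.* Use the group of phases in the simple case, and the group $\{a+bK:|a|^2+|b|^2=1\}$ for doublets. It acts by real-linear isometries, commutes with $H$ and $N$, and is transitive on spheres in $E_j$. The implicit function theorem gives a smooth equivariant solution $q(\zeta,\omega)=O(|\zeta|^3)$ of
$$q=(\lambda_j-H)^{-1}(1-P_j)\big[N(\zeta+q)-(\omega-\lambda_j)q\big].$$
For $u=\zeta+q$, the residual $(H-\omega)u+N(u)$ lies in $E_j$.

Since $\mathcal E-\omega\|\cdot\|_2^2$ is invariant, the residual is real-orthogonal to $Ju$, and hence to $J\zeta$, for every generator $J$ of the group. It is therefore a real multiple of $\zeta$.

The function $(N(u),\zeta)$ is smooth, radial in $\zeta$, and $O(|\zeta|^4)$. So it equals $|\zeta|^2\varphi(|\zeta|^2,\omega)$, with $\varphi$ smooth and $\varphi(0,\omega)=0$. The remaining equation $\omega=\lambda_j+\varphi(|\zeta|^2,\omega)$ is solved by the implicit function theorem. ∎

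## 3. The profile

A smooth map $f$ of weight $k$ satisfies
$$f(z)=f^{(|k|)}(z)+O(|z|^2z^{[k]}),\tag{3.1}$$
where the Taylor term $f^{(|k|)}$ has degree $|k_j|$ in each $z_j$. Indeed, the weight excludes Taylor terms of degree less than $|k_j|$ in $z_j$. Taylor's formula in each variable in turn gives $f=\sum p\,f_p$, where the $p$ are monomials of these degrees and the $f_p$ are smooth. Since $f$ and $p$ are odd, we may take $f_p$ even. This proves (3.1).

Since $|k|$ is always odd, minimality gives
$$z^{[k]}\le|z|^2\mu(z)\qquad(k\in\mathcal R\setminus\mathcal R_0,\ |z|\le1).\tag{3.2}$$
Let $e_j$ be the unit vectors of $\mathbb Z^{n+1}$. For large $l$, all the weights $(l+1)e_i-le_j$ with $i\ne j$ belong to $\mathcal R$. Hence, for $|z|\le1$,
$$d(z)^{2l+1}\lesssim\mu(z),\qquad d(z):=\min_j\operatorname{dist}(z,E_j).\tag{3.3}$$

Fix complex coordinates on each $E_j$. Let $\mathcal M$ be the set of monomials in these coordinates and their conjugates that have some weight $k\in\mathcal R_0$ and degree $|k|$. Let $\nu_p$ be the frequency of $p\in\mathcal M$. Then $|p|\lesssim\mu$ and $\deg p\ge3$.

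**Proposition 3.1.** Near $0\in E$ there are smooth maps $\Phi$, with values in $Y$, and $X$, with values in $E$, with the following properties.

1. The maps $\Phi(z)-z$ and $H(\Phi(z)-z)$ are smooth and $O(|z|^3)$ in $Y$. For $\zeta\in E_j$, we have $\Phi(\zeta)=Q_j(\zeta)$ and $X(\zeta)=-i\omega_j(\zeta)\zeta$.
2. In $Y$, $\ \mathcal G:=H\Phi+N(\Phi)-iD\Phi[X]=G+O(|z|^2\mu)$.
3. For $p\in\mathcal M$,
$$Dp[X]=-i\nu_pp+\sum c_{pp'}p'+O(|z|^2\mu).$$
Here the $c_{pp'}$ are constants, and the sum is over $p'\in\mathcal M$ with $\nu_{p'}=\nu_p$ and $\deg p'>\deg p$.

*Proof.* We take
$$\Phi=z+\mathsf Ah,\qquad X=-i(Hz+\mathsf Bh),$$
where $h$ is a finite sum of smooth maps of definite weight. If $f$ has frequency $\nu$, then $iDf[-iHz]=\nu f$. Also $(\nu-H)\mathsf Af+\mathsf Bf+\mathsf Cf=f$. Therefore
$$\mathcal G=\mathcal T(h)-h+\mathsf Ch.\tag{3.4}$$
Fix $L\ge2l+2$ with $2L\ge|k|$ for all $k\in\mathcal R_0$. We shall make $\mathcal T(h)-h$ vanish to order $L+1$ on every $E_j$.

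*Step 1: jets along one eigenspace.* Fix $j$ and write $z=\zeta+w$ with $\zeta=z_j$. Let $\mathcal P_a$ be the Banach space of $Y$-valued real homogeneous polynomials of degree $a$ in $w$. It splits according to the weights $(k_i)_{i\ne j}$. Setting $k_j=1-\sum_{i\ne j}k_i$ makes $\mathsf A$, $\mathsf B$ and multiplication by $k_j$ bounded operators on $\mathcal P_a$.

We construct a gauge-equivariant map $h^j=\sum_{a=0}^Lh_a$, with $h_a(\zeta)\in\mathcal P_a$ smooth in $\zeta$, such that
$$h^j=\mathcal T(h^j)+O(|w|^{L+1}).\tag{3.5}$$

With $q=Q_j(\zeta)-\zeta$, take
$$h_0=(\lambda_j-H)q+(\omega_j-\lambda_j)\zeta.$$
Then $\mathsf Ah_0=q$ and $\mathsf Bh_0=(\omega_j-\lambda_j)\zeta$. At order zero, (3.5) is the standing wave equation.

For $a\ge1$, the part of $D(\mathsf Ah^j)[-i\mathsf Bh^j]$ of degree $a$ in $w$ is
$$\sum_{b+c=a}D_\zeta(\mathsf Ah_b)[-iP_j\mathsf Bh_c]+\sum_{\substack{b+c=a+1\\ b,c\ge1}}D_w(\mathsf Ah_b)[-i(1-P_j)\mathsf Bh_c].$$
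The only $\zeta$-derivative of $h_a$ occurs for $(b,c)=(a,0)$, and its direction is a real multiple of $i\zeta$. For gauge-equivariant $h_a$, that term equals $-i(\omega_j-\lambda_j)k_j\mathsf Ah_a$. Replace it by this expression. Given $h_0,\dots,h_{a-1}$, the equation at order $a$ becomes
$$h_a=\mathcal T_a(\zeta,h_a)\quad\text{in }\mathcal P_a,$$
with $\mathcal T_a$ smooth and no $\zeta$-derivative of the unknown.

In this equation, $h_a$ is always multiplied by one of $DN(Q_j)$, $\omega_j-\lambda_j$, $Dq$ or $h_1$. For $a=1$, the map $\mathcal T_1(0,\cdot)$ is purely quadratic. The implicit function theorem gives a unique small smooth solution, with $h_1(0)=0$. For $a\ge2$, the map $\mathcal T_a(\zeta,\cdot)$ is affine and its linear part vanishes at $\zeta=0$. Again there is a unique smooth solution for small $\zeta$.

The equations are invariant under $(\zeta,h_a)\mapsto(e^{i\theta}\zeta,e^{i\theta}h_a(e^{-i\theta}\cdot))$. By uniqueness, their solutions are gauge-equivariant. This justifies the replacement and proves (3.5). Note that $h^j=O(|z|^2)$.

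*Step 2: compatibility at the origin.* Only components of weight $e_j$ survive on $E_j$, so every vector field $\mathsf Bh$ is tangent to $E_j$. The operators $\mathsf A$ and $\mathsf B$ preserve the order of vanishing on $E_j$, because weight components are torus averages. Hence
$$h-h'=O(|w|^{L+1})\quad\Longrightarrow\quad\mathcal T(h)-\mathcal T(h')=O(|w|^{L+1}).\tag{3.6}$$
This also holds for formal series. By (3.5), (3.6) and induction on the total degree, the Taylor series of $h^j$ at $0$ equals $\hat h$ modulo terms of degree greater than $L$ in $w$.

*Step 3: gluing.* Let a subscript $\le2L$ denote the Taylor polynomial of degree $2L$ at $0$, and put
$$h=\hat h_{\le2L}+\sum_j\big(h^j-h^j_{\le2L}\big).$$
The $j$-th summand is a polynomial of degree at most $L$ in $z-z_j$, with coefficients that are $O(|z_j|^{L+1})$. So it vanishes to order $L+1$ on each $E_i$ with $i\ne j$.

By Step 2, $h-h^j$ vanishes to order $L+1$ on $E_j$. Then (3.5), (3.6) and (3.3) give
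$$\mathcal T(h)-h=O(d(z)^{L+1})=O(|z|^2\mu).$$
Since $h_{\le2L}=\hat h_{\le2L}$, (3.1) and (3.2) give $\mathsf Ch=G+O(|z|^2\mu)$. Together with (3.4), this proves properties 1 and 2.

Finally,
$$Dp[X]+i\nu_pp=Dp[-i\mathsf Bh].$$
Since $\mathsf Bh(e^{-itH}z)=e^{-itH}\mathsf Bh(z)$, the right side is a finite sum of smooth functions whose weights have frequency $\nu_p$. These weights lie in $\mathcal R$, and each function is $O(|z|^{\deg p+2})$. Now (3.1) and (3.2) give property 3. ∎

## 4. The a priori estimate

Let $\psi$ be a solution on $[0,T]$, with $\epsilon=\|\psi(0)\|_{H^s}$ small. The map $P_d\Phi$ is a local diffeomorphism of $E$. Define $z$ and $\eta$ by
$$P_d\Phi(z)=P_d\psi,\qquad \eta=\psi-\Phi(z).$$
By conservation of charge, these coordinates exist throughout $[0,T]$, and
$$|z(t)|+\|\eta(t)\|_2\lesssim\epsilon.\tag{4.1}$$
The equation becomes
$$i\dot\eta-H\eta+iD\Phi(z)[\dot z-X(z)]=\mathcal G(z)+N(\Phi+\eta)-N(\Phi).\tag{4.2}$$

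Put $b=\|\mu(z)\|_{L^2(0,T)}$ and $\bar\epsilon=\epsilon+\|\eta\|_S$. Suppose for now that $\|\eta\|_S\le1$. By (4.1),
$$\|N(\Phi+\eta)-N(\Phi)\|_{L^1}\lesssim\epsilon^2\|\eta\|_\infty.$$
Applying $P_d$ to (4.2) gives
$$|\dot z-X(z)|\lesssim\mu(z)+\epsilon^2\|\eta\|_\infty.\tag{4.3}$$
Now apply $P_c$, using (2.2), Proposition 3.1 and $P_cD\Phi=O(\epsilon^2)$. We obtain
$$i\dot\eta=H\eta+P_c\big(G(z)+r_1+r_2\big),\tag{4.4}$$
$$\|r_1\|_{L^2H^s_2}\lesssim\bar\epsilon^2(b+\|\eta\|_W),\qquad\|r_2\|_{L^1H^s}\lesssim\bar\epsilon\|\eta\|_W^2 .\tag{4.5}$$

The next lemma bounds the source by the radiation that it emits.

**Lemma 4.1.** Suppose also that $\Gamma(z(t))\ge c_0\mu(z(t))^2$ on $[0,T]$. Put
$$g=\int_0^Te^{itH}P_cG(z(t))\,dt,\qquad\Theta=\epsilon^2(b+\|\eta\|_W)+\mu(z(0))+\mu(z(T)).$$
Then $b\lesssim\|g\|_2+\Theta$, uniformly in $T$.

*Proof.* For $p\in\mathcal M$, let $u_p=1_{[0,T]}\,p(z(t))$ and $\hat u_p(\tau)=\int e^{it\tau}u_p\,dt$. Integrate by parts, using Proposition 3.1(3), (4.3) and $|Dp|\lesssim\epsilon^2$. This gives
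$$-i(\tau-\nu_p)\hat u_p=\sum c_{pp'}\hat u_{p'}+\hat v_p+O\big(\mu(z(0))+\mu(z(T))\big),\qquad\|v_p\|_{L^2}\lesssim\Theta.$$
The sum contains only monomials of the same frequency and of higher degree. Downward induction on the degree yields, for each $\delta>0$,
$$\|\hat u_p\|_{L^2(|\tau-\nu_p|\ge\delta)}\le C_\delta\Theta.\tag{4.6}$$

Let $f_\nu=1_{[0,T]}G^\nu(z(t))$ and $f=\sum f_\nu$. These functions take values in a fixed finite-dimensional subspace of $Y$. The spectral theorem therefore gives
$$2\pi\|g\|_2^2=\int_{\mathbb R}\Gamma_\tau(\hat f(\tau))\,d\tau .$$
The integrand is nonnegative. Keep only the intervals $|\tau-\nu|<\delta$, which are disjoint for small $\delta$. On each of them, use
$$\Gamma_\tau(\hat f)\ge\tfrac12\Gamma_\tau(\hat f_\nu)-\Gamma_\tau(\hat f-\hat f_\nu).$$
By (4.6) and the continuity of $\Gamma_\tau$,
$$2\pi\|g\|_2^2\ge\frac12\sum_\nu\int_{\mathbb R}\Gamma_\nu(\hat f_\nu(\tau))\,d\tau-o_{\delta\to0}(1)\,b^2-C_\delta\Theta^2 .$$
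By Plancherel's theorem, the first term on the right equals $\pi\int_0^T\Gamma(z(t))\,dt$, which is at least $\pi c_0b^2$. Fix $\delta$ small. ∎

**Proposition 4.2.** Given $c_0>0$, there are $\epsilon_1,C>0$ with the following property. If $\epsilon\le\epsilon_1$ and $\Gamma(z(t))\ge c_0\mu(z(t))^2$ on $[0,T]$, then
$$\|\eta\|_S+b\le C\epsilon.$$

*Proof.* Let $x(T)=\|\eta\|_S+b$, and suppose $x\le1$. Duhamel's formula for (4.4), together with (4.1) and (4.5), gives
$$\|g\|_2\le\|\eta(T)\|_2+\|\eta(0)\|_2+C\|r_1+r_2\|_Z\lesssim\epsilon+(\epsilon+x)^2x .$$
Lemma 4.1 gives the same bound for $b$. Lemma 2.1 then gives it for $\|\eta\|_S$. Thus $x\lesssim\epsilon+(\epsilon+x)^2x$ whenever $x\le1$. Since $x$ is continuous in $T$ and $x(0)\lesssim\epsilon$, the claim follows. ∎

## 5. Proof of Theorem 1

By Proposition 4.2 and the local theory, the solution is forward global and
$$\|\eta\|_{S(\mathbb R_+)}+\|\mu(z)\|_{L^2(\mathbb R_+)}\lesssim\epsilon .$$
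The source in (4.4) lies in $Z(\mathbb R_+)$. By Lemma 2.1, there is $\psi_+\in H^s$ with $\eta(t)-e^{-itD_m}\psi_+\to0$ in $H^s$. By (L3) and density, it follows that $\|\eta(t)\|_4\to0$.

The derivative $\dot z$ is bounded, so the integrable function $\mu(z(t))^2$ is Lipschitz. It therefore tends to zero. By (3.3), $d(z(t))\to0$. Conservation of charge gives
$$\|\Phi(z(t))\|_2^2\to\|\psi(0)\|_2^2-\|\psi_+\|_2^2 .$$

If this limit is zero, then $z(t)\to0$, and (1.2) holds with $\rho=0$.

Otherwise $|z(t)|$ is eventually bounded below. The spaces $E_j$ are mutually orthogonal and $z$ is continuous, so there is a single $j$ with $z(t)-z_j(t)\to0$. Hence $\Phi(z)-Q_j(z_j)\to0$ in $Y$. Since $\|Q_j(\zeta)\|_2$ is a strictly increasing function of $|\zeta|$, the amplitude $|z_j(t)|$ converges. This proves (1.2) with $\zeta=z_j$.

Negative times are treated in the same way. ∎

## 6. Proof of Theorem 2

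In Case A, $\mathcal R_0=\{(2,-1)\}$. Indeed, the weights $(1,0)$, $(0,1)$ and $(-1,2)$ have frequencies in $(-m,m)$, and every other weight has $|k_0|\ge2$ and $|k_1|\ge1$. In Case B, $\mathcal R_0=\{(2,-1),(-1,2)\}$.

By (1.3) and homogeneity, $\Gamma\ge c_0\mu^2$ along confined solutions, with $c_0$ independent of $\kappa\le1$. So Sections 4 and 5 apply to these solutions. This proves the first assertions of (a) and (c).

Put $\theta=\epsilon^2$ in Case A and $\theta=\epsilon^2+\kappa$ in Case B. We take $\kappa$ and $\epsilon_1$ small. We then take $\epsilon_0\ll\epsilon_1$, so that all estimates can be restarted at any later time.

For $u\in P_cH^s$, define the seminorm
$$a(u)=\|e^{-itH}u\|_{W(\mathbb R_+)}+\|e^{-itH}u\|_{L^\infty(\mathbb R_+;L^4)}\lesssim\|u\|_{H^s}.$$
For a forward global confined solution,
$$a(\eta(t))\to0\qquad(t\to\infty).\tag{6.1}$$
This follows from Lemma 2.1, because $\|\eta\|_{W(t,\infty)}$, $\sup_{t'\ge t}\|\eta(t')\|_4$ and the $Z(t,\infty)$ norm of the source in (4.4) all tend to zero.

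### 6.1. Exchange of charge

**Lemma 6.1.** Let $\psi$ be confined on $[0,T]$, and put $a=a(\eta(0))$. Then
$$\sup_{[0,T]}\Big(|z_1|+\big||z_0|-|z_0(0)|\big|\Big)+b+\|\eta\|_W\le C_1\big(|z_1(T)|+a\big),\tag{6.2}$$
$$\sup_{[0,T]}\Big(|z_0|+\big||z_1|-|z_1(0)|\big|\Big)+b\le C_1\big(|z_0(0)|+a\big).\tag{6.3}$$
In Case A, $|z_0|^2+2|z_1|^2$ is constant up to $O(\epsilon^4)$.

*Proof.* Write $[f]=f(T)-f(0)$ and $\Delta=[\|\eta\|_2^2]$. Fix $i\in\{0,1\}$, let $j=1-i$, and put
$$M=a+b+|z_i(0)|+|z_i(T)|.$$
Note that $\mu(z)\lesssim\epsilon^2|z_i|$. For $v=\eta-e^{-itH}\eta(0)$, Lemma 2.1 and (4.5) give
$$\|v\|_S+\|\eta\|_W+\|\eta\|_{L^\infty L^4}\lesssim a+b.\tag{6.4}$$

*Radiated charge.* We have $\Delta=\|v(T)\|_2^2+2(e^{-iTH}\eta(0),v(T))$. By Duhamel's formula and (4.5), the last term is $O(ab+\epsilon^2(a+b)^2)$. By Lemma 4.1, $b\lesssim\|v(T)\|_2+\epsilon^2M$. Hence
$$\Delta\ge cb^2-Ca^2-C\epsilon^2M^2,\qquad|\Delta|\lesssim(a+b)^2.\tag{6.5}$$

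*Radiated energy.* Put $r=r_1+r_2+G-G_*$ and $e=(\partial_t+i\nu_*)G_*(z)$. We have $\|G-G_*\|_{L^2Y}\lesssim\theta b$. Since $n=1$, different weights have different frequencies, and the sum in Proposition 3.1(3) is empty. So $\|e\|_{L^2Y}\lesssim\epsilon^2M$. From (4.4),
$$\frac d{dt}\Big\{((H-\nu_*)\eta,\eta)+2(\eta,G_*)\Big\}=2\big((H-\nu_*)\eta+G_*,\,-iP_cr\big)+2(\eta,e).$$
Estimate the terms containing $r_2$ in $L^\infty L^2\times L^1L^2$, and the others in $L^2L^2_{-2}\times L^2L^2_2$. Also $|(\eta,G_*)|\lesssim\epsilon^2|z_i|\|\eta\|_4$. We obtain
$$[(H\eta,\eta)]=\nu_*\Delta+O(\theta M^2).\tag{6.6}$$

*Localized energy.* Define $\mathcal E_j$ by $\mathcal E(Q_j)=\mathcal E_j(\|Q_j\|_2^2)$, and extend it smoothly past $0$. The standing wave equation gives $\mathcal E_j'(\|Q_j\|_2^2)=\omega_j$. Set
$$q=\|\psi\|_2^2-\|\eta\|_2^2=\|\Phi\|_2^2+2(\Phi-z,\eta),\qquad \mathcal K=\mathcal E(\psi)-(H\eta,\eta)-\mathcal E_j(q).$$
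As a function of $(z,\eta)$, $\mathcal K$ vanishes together with its first derivatives where $(z_i,\eta)=0$. Moreover,
$$\begin{aligned}\mathcal K-(\lambda_i-\lambda_j)|z_i|^2={}&((H-\lambda_j)(\Phi-z),\,\Phi+z+2\eta)\\&+2\int F(\Phi+\eta)-\big(\mathcal E_j(q)-\lambda_jq\big).\end{aligned}$$
Each term on the right is of order four. Along the segment from $(z_j,0)$ to $(z,\eta)$, its second derivative is $O(\epsilon^2(|z_i|+\|\eta\|_4)^2)$. Taylor's formula therefore gives
$$\mathcal K=(\lambda_i-\lambda_j)|z_i|^2+O\big(\epsilon^2(|z_i|+\|\eta\|_4)^2\big).$$

On the other hand, $[q]=-\Delta$ and $\mathcal E_j'=\lambda_j+O(\epsilon^2)$. Conservation of energy and (6.6) give
$$[\mathcal K]=(\lambda_j-\nu_*)\Delta+O(\theta M^2).$$
For the two choices of $i$, we conclude that
$$[|z_1|^2]=\Delta+O(\theta M^2)\quad(i=1),\qquad[|z_0|^2]=-2\Delta+O(\theta M^2)\quad(i=0).\tag{6.7}$$
Since $M\lesssim\epsilon$, this proves the last assertion of the lemma.

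For small $\theta$, (6.5) and (6.7) give
$$|z_1(0)|+b\lesssim|z_1(T)|+a,\qquad |z_0(T)|+b\lesssim|z_0(0)|+a.$$
Applied on $[0,t]$, they also give $|z_1(t)|\lesssim|z_1(0)|+a+b$ and $|z_0(t)|\lesssim|z_0(0)|+a$.

Finally, $q\ge0$ and $\sqrt q=\|Q_j(z_j)\|_2+O(|z_i|+\|\eta\|_4)$. By (6.5), $\sqrt q$ varies by at most $C(a+b)$. Since $\|Q_j(\zeta)\|_2$ is a bi-Lipschitz function of $|\zeta|$, this bounds the variation of $|z_j|$. Together with (6.4), it completes the proof of (6.2) and (6.3). ∎

*Proof of (c).* The formula for $\rho$ follows from the last assertion of Lemma 6.1 and $P_d\psi=z+O(|z|^3)$. Stability follows from (6.3) and (6.4).

Suppose that $j=1$ and $\rho>0$. By (6.1), there is a time $T_0$ with $|z_1(T_0)|>2C_1a(\eta(T_0))$. This inequality persists for nearby data. By (6.2) on $[T_0,T]$, it implies $|z_1(T)|\ge|z_1(T_0)|/(2C_1)$ for all $T\ge T_0$. So nearby solutions also have $j=1$ and $\rho>0$. ∎

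### 6.2. Existence of trapped solutions

**Lemma 6.2.** There is $c>0$ with the following property. Let $\zeta\in E_0\setminus\{0\}$ and $\eta_0\in P_cH^s$ be small, with $a=a(\eta_0)\le c|\zeta|$. Then for some $w\in E_1$, the solution with datum $\Phi(\zeta+w)+\eta_0$ is forward global and confined, and
$$|z_1(t)|\le C_1a,\qquad |z_0(t)|\ge|\zeta|/2\qquad(t\ge0).$$

*Proof.* Choose a small constant $c'\le\kappa/4$, and then $c$, so that $R=c'|\zeta|$ satisfies
$$C_1(R+a)\le|\zeta|/4,\qquad C_1a\le R/2.$$
As long as $|z_1|\le R$, (6.2) and continuity give $|z_0|\ge3|\zeta|/4$. During this time the solution is confined and bounded in $H^s$.

Let $\Omega$ be the set of $(T,w)$ for which the solution exists and satisfies $|z_1|<R$ on $[0,T]$. It is relatively open in $[0,\infty)\times E_1$. Consider the continuous map $(T,w)\mapsto z_1(T)$ on $\Omega$.

At each of its zeros, (6.2) gives $\sup_{[0,T]}|z_1|\le C_1a\le R/2$. By continuous dependence, for each $T_1$ the zeros with $T\le T_1$ form a compact subset of $\Omega$. At $T=0$ the map is the identity on the ball $|w|<R$. Homotopy invariance of the Brouwer degree therefore gives a zero $w_T$ for every $T$. Any limit point of $w_T$ as $T\to\infty$ has the required properties. ∎

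These solutions satisfy (1.2) with $j=0$ and $\rho>0$. This proves the second assertion of (b).

### 6.3. The Lipschitz estimate

Write $\zeta=z_0$ and $y=z_1+\eta$. In this subsection $\|\cdot\|$ denotes the $H^s$ norm.

**Lemma 6.3.** For each small $\rho>0$ there are $\alpha,C>0$ with the following property. Let $\psi,\psi'$ be small solutions on $\mathbb R_+$, each satisfying
$$\sup_{t\ge0}\Big(|z_1|+\big||z_0|-\rho\big|\Big)+\|\eta\|_{W(\mathbb R_+)}\le\alpha.\tag{6.8}$$
Then
$$|z_1(0)-z_1'(0)|\le C\big(|z_0(0)-z_0'(0)|+\|\eta(0)-\eta'(0)\|\big).$$

*Proof.* Equation (4.2) has the form
$$\dot\zeta=-i\omega_0(\zeta)\zeta+f_0(\zeta,y),\qquad\dot y=-iHy+f_1(\zeta,y),\qquad f_l(\zeta,0)=0.$$
The linear part $A_l(\zeta)=D_yf_l(\zeta,0)$ is smooth in $\zeta$ and bounded from $H^s_{-2}$ to $H^s$.

*Step 1: the linearized flow.* Let $\zeta^*(t)$ solve $\dot\zeta^*=-i\omega_0(\zeta^*)\zeta^*$, with $\rho/2\le|\zeta^*|\le2\rho$. Let $y^*$ solve
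$$\dot y^*=-iHy^*+A_1(\zeta^*)y^*.$$
Apply (6.2) and (6.4) to the nonlinear solution with data $(\zeta^*(0),hy^*(0))$. On any fixed interval $[0,T]$, it is confined for small $h>0$. Divide by $h$ and let $h\to0$. For every $T$ we obtain
$$\sup_{[0,T]}\|y^*\|+\rho^2\|P_1y^*\|_{L^2(0,T)}\lesssim|P_1y^*(T)|+\|P_cy^*(0)\|.\tag{6.9}$$

Average the resulting bound for $\|y^*(t)\|$ over $T\in[t,t+\ell]$. Then apply the Cauchy–Schwarz inequality and the $L^2$ bound in (6.9) with $T=t+\ell$. If $\ell$ is a large multiple of $\rho^{-4}$, this gives
$$\|y^*(t)\|\le C\|P_cy^*(0)\|+\tfrac12\|y^*(t+\ell)\|.$$
By iteration, for $\tau=k\ell$ with $k$ a positive integer,
$$\|y^*(t)\|\le2C\|P_cy^*(0)\|+2^{-k}\|y^*(t+\tau)\|\qquad(t\ge0).\tag{6.10}$$

*Step 2: differences on a bounded interval.* Let $\delta$ denote the difference between the two solutions. Fix $t_0\ge0$ and put
$$I=[t_0,t_0+2\tau],\qquad \mathcal D=|\delta\zeta(t_0)|+\|\delta y(t_0)\|.$$
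The local theory gives $\sup_I|\delta\zeta|+\|\delta y\|_{S(I)}\le C_\tau\mathcal D$. Take $\zeta^*$ as in Step 1 with $\zeta^*(t_0)=\zeta(t_0)$. By (6.8), $|\zeta-\zeta^*|\le C_\tau\alpha$ on $I$. We claim that
$$\|f_l(\zeta,y)-f_l(\zeta',y')-A_l(\zeta^*)\delta y\|_{L^1(I;H^s)}\le C_\tau\alpha\mathcal D .\tag{6.11}$$

For the terms linear in $y$, and for those with an additional factor $z_1$, this follows directly from smoothness in $z$ and (6.8). The remaining terms are smooth bounded operators, depending on $z$, applied to expressions $c\,\phi\eta\eta$ and $c\,\eta\eta\eta$. Differences of the operators, of $c$ and of $\phi$ are covered by (2.2). For differences of $\eta$, use
$$\|\phi\eta\,\delta\eta\|\lesssim\|\eta\|_\infty\|\delta\eta\|+\|\eta\|_{H^s_{-2}}\|\delta\eta\|_\infty,$$
$$\|\eta\eta'\delta\eta\|\lesssim\|\eta\|_\infty\|\eta'\|_\infty\|\delta\eta\|+\big(\|\eta\|_\infty\|\eta'\|+\|\eta\|\,\|\eta'\|_\infty\big)\|\delta\eta\|_\infty,$$
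and the same bounds with any placement of primes. Each term contains a factor that is $O(\alpha)$ in $L^2_t$. This proves (6.11).

Consequently, on $I$, $\delta y$ differs by at most $C_\tau\alpha\mathcal D$ from the linearized solution with the same value at $t_0$. By (6.10), for $t\in\{0,\tau\}$,
$$\|\delta y(t_0+t)\|\le C\|\delta\eta(t_0)\|+2^{-k}\|\delta y(t_0+t+\tau)\|+C_\tau\alpha\mathcal D.\tag{6.12}$$

The flow $\varphi_t(\zeta)=e^{-it\omega_0(\zeta)}\zeta$ has derivative $O(\langle t\rangle)$, and
$$\zeta(t)=\varphi_{t-t_0}(\zeta(t_0))+\int_{t_0}^tD\varphi_{t-t'}(\zeta(t'))[f_0]\,dt'.$$
Subtract this formula for the two solutions. Using (6.11) and $\|f_0\|_{L^1(I)}\le C_\tau\alpha$, we get
$$|\delta\zeta(t_0+\tau)|\le C\tau|\delta\zeta(t_0)|+C_\tau\|\delta y(t_0)\|+C_\tau\alpha\mathcal D.\tag{6.13}$$
In (6.12) and (6.13), $C$ is independent of $\tau$, and we use a common constant $C_\tau\ge1$.

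*Step 3: a recurrence.* For integers $l\ge0$, put
$$d_l=\|\delta y(l\tau)\|+C_\tau^{-1}|\delta\zeta(l\tau)|.$$
If $C_\tau^2\alpha\le1/8$, then (6.12) and (6.13) give
$$d_{l+1}\le Bd_l+2^{-k}d_{l+2},\qquad B=C'k\ell\ge1,$$
with $C'$ independent of $k$. First choose $k$ with $2^{-k}B\le1/8$, and then choose $\alpha$.

If $d_{l+1}>2Bd_l$ for some $l$, then $d_{l+2}>4Bd_{l+1}$. By induction the sequence would be unbounded, which is impossible. Hence $d_1\le2Bd_0$. Now (6.12) with $t_0=t=0$ gives
$$\|\delta y(0)\|\le C\|\delta\eta(0)\|+\tfrac38d_0.$$
Absorbing the term $\frac38\|\delta y(0)\|$ proves the lemma. ∎

*Proof of (b).* Let $\psi^*(0)\in\mathcal W$ have limiting amplitude $\rho$. Take $\alpha\ll\rho$ as in Lemma 6.3. By (6.1), there are a time $T_0$ and a neighborhood $\mathcal O$ of $(z_0^*(T_0),\eta^*(T_0))$ in $E_0\times P_cH^s$ on which
$$a(\eta)+\big||\zeta|-\rho\big|\ll\alpha.$$

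For $(\zeta,\eta)\in\mathcal O$, Lemma 6.2 gives a small $w\in E_1$ whose solution is forward global and confined, with $z_1\to0$. Every such solution satisfies (6.8), by (6.2) with $T\to\infty$. In particular, it has $j=0$ and a positive limiting amplitude. By Lemma 6.3, $w=\Psi(\zeta,\eta)$ is unique and $\Psi$ is Lipschitz.

Solutions with data near $\psi^*(0)$ are confined on $[0,T_0]$. Such a datum therefore belongs to $\mathcal W$ exactly when
$$z_1(T_0)=\Psi(z_0(T_0),\eta(T_0)).$$
The time-$T_0$ flow is a local diffeomorphism of $H^s$. So near $\psi^*(0)$, the set $\mathcal W$ is a diffeomorphic image of a Lipschitz graph of codimension $\dim_{\mathbb R}E_1$. ∎

### 6.4. Convergence of the modulation parameter

It remains to finish (a), for which we use the modulation argument of [GNT]. Let $\psi(0)\in\mathcal W$, and write $Q=Q_0$ and $\omega=\omega_0$. Since $|z_0|\to\rho>0$ and $\mu(z)\in L^2$, we have $z_1\in L^2(\mathbb R_+)$.

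For $\psi$ small in $L^2_{-2}$, the implicit function theorem defines a smooth function $\xi(\psi)\in E_0$ by
$$\chi=\psi-Q(\xi),\qquad(i\chi,DQ(\xi)v)=0\quad\text{for all }v\in E_0.$$
Since $\xi(Q(\zeta))=\zeta$, we have
$$\|\chi-\eta\|_Y\lesssim|z_1|+\|\eta\|_{L^2_{-2}}.$$
The right side is square integrable in time and tends to zero. So $\chi$ has the properties stated in (a).

Put $u=\dot\xi+i\omega(\xi)\xi$, $\mathcal L=H+DN(Q)$ and $R=N(Q+\chi)-N(Q)-DN(Q)\chi$. Then
$$i\dot\chi+iDQ\,u=\mathcal L\chi+R.$$
Differentiating the standing wave equation and the identity $DQ[i\xi]=iQ$ gives
$$\mathcal LDQ\,v=\omega DQ\,v+(D\omega\,v)Q,\qquad D^2Q[i\xi,v]=iDQ\,v-DQ[iv].$$
Also $(\chi,Q)=0$, and $\mathcal L$ is symmetric. So when we differentiate the orthogonality condition in time, the terms linear in $\chi$ that do not contain $u$ cancel. What remains is
$$(iDQ\,u,DQ\,v)-(i\chi,D^2Q[u,v])=(R,DQ\,v).$$

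The left side is a small perturbation of the nondegenerate form $(iu,v)$. Since $|R|\lesssim(|Q|+|\chi|)|\chi|^2$,
$$|u|\lesssim\min(\|\chi\|_\infty,\|\chi\|_4)^2\in L^1\cap L^\infty(\mathbb R_+).$$
The function $U=e^{i\int_0^t\omega(\xi)}\xi$ satisfies $|\dot U|=|u|$ and gives the decomposition in (a). This completes the proof of Theorem 2. ∎

## 7. Remarks on the hypotheses

**The golden rule cannot be dropped.** Let $F=\frac14\langle u,\beta u\rangle^2$, and let $V$ be real, scalar and radial. Suppose that two doublets $\lambda_0,\lambda_1$ both have eigenfunctions of the form
$$\big(f(|x|)\,v,\ i\,g(|x|)\,(\sigma\cdot x/|x|)\,v\big),\qquad f,g\text{ real},\quad v\in\mathbb C^2.$$
Fix orthonormal vectors $v_0,v_1$. For small real radial $\varphi$, the operator $H+\varphi\beta$ has normalized eigenfunctions $u_j(\varphi)$ of this form with $v=v_j$. They and their eigenvalues $\lambda_j(\varphi)$ depend smoothly on $\varphi$.

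For small $a_0,a_1>0$, the equation $\varphi=\sum_ja_j^2\langle u_j,\beta u_j\rangle_{\mathbb C^4}$ is solved by contraction. Since $\langle u_0,\beta u_1\rangle_{\mathbb C^4}=0$ pointwise, the function
$$\sum_ja_je^{-it\lambda_j(\varphi)}u_j$$
solves (1.1). It is arbitrarily small and violates (1.2).

**What is not proved.** As in [B2] and [CT], the golden rule is assumed, and we do not prove that it is generic. We do not reach the endpoint $s=1$, and we prove only Lipschitz regularity of $\mathcal W$. Theorem 1 gives convergence of the amplitude and hence of the frequency. For doublets, convergence of the direction of $\zeta(t)$ modulo phase is proved only on $\mathcal W$.
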